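\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Recovery of acoustic-gravitational parameters]{Recovery of the density and bulk modulus of a layered self-gravitating fluid from exterior data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider small oscillations of a self-gravitating fluid whose density and bulk modulus are smooth except for jumps across closed interfaces. Bhattacharyya, de Hoop and Katsnelson proved that, under a convex foliation condition, both parameters are determined in a bounded domain by waves that start and are observed outside it. We give a short proof of their theorem. The density is recovered first, in the whole domain, from the fourth time derivative of the data at $t=0$. This step uses no rays and no foliation. The wave speed then follows from an $L^2$ inequality, leading order geometric optics and local boundary rigidity. No reflected or transmitted wave is constructed.
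\end{abstract}

\maketitle

\section{Introduction}

In inverse problems for acoustic and elastic waves, the density is usually the harder coefficient to find. One first recovers the wave speed from travel times and then looks for the density in lower order amplitudes. For a planet, those amplitudes also contain the background gravitational field and a nonlocal self-gravitation term, both of which depend on the density everywhere. Bhattacharyya, de Hoop and Katsnelson \cite{BHK} separated these contributions and obtained uniqueness for a fluid body with piecewise smooth parameters.

Our purpose is to simplify the proof of their theorem by reversing this order. A displacement of mass outside the body acts on the whole body at once. The body starts to move, and its motion changes the gravitational field outside. To leading order in time this exchange involves only the density, and we show that it determines the density. After that, self-gravitation is the same bounded operator in the two models being compared, and crude high frequency solutions suffice to find the wave speed.

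We use the model of \cite{BHK}. Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain with smooth boundary. The \emph{interfaces} $\Gamma_0=\p\Omega,\Gamma_1,\dots,\Gamma_r\subset\overline\Omega$ are disjoint, connected, closed smooth hypersurfaces, with union $\Gamma$. A function is \emph{piecewise smooth} if it is smooth in $\R^n\setminus\Gamma$ and up to $\Gamma$ from each side. The density $\rho$ and the bulk modulus $\kappa$ are piecewise smooth and positive, with positive limits on $\Gamma$. The displacement $u$ satisfies, away from $\Gamma$,
\begin{equation}\label{e:wave}
\mathscr Lu:=\rho\,\p_t^2u-\nabla(\kappa\dv u)+\nabla(\rho u\cdot\nabla\Phi)-\dv(\rho u)\nabla\Phi+\rho\nabla S(\rho u)=0 .
\end{equation}
The reference potential $\Phi$, its perturbation $S(\rho u)$ and the hydrostatic pressure $p^0$ obey
\begin{equation}\label{e:background}
\Delta\Phi=4\pi G\rho,\qquad \Delta S(\rho u)=-4\pi G\dv(\rho u),\qquad \nabla p^0=-\rho\nabla\Phi\qquad\text{in }\R^n,
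\end{equation}
where $G>0$ is the gravitational constant. Thus $\nabla S=-4\pi G\,\Pi$, where $\Pi$ is the orthogonal projection of $L^2(\R^n)^n$ onto gradients. By elliptic regularity, $\Phi$ is $C^1$ and piecewise smooth.

\subsection*{History of the problem}
Rachele \cite{Rachele} recovered a smooth density in isotropic elasticity from lower order amplitudes. Piecewise smooth elastic wave speeds were recovered in \cite{CHKU,SUVtrans}, by layer stripping along a convex foliation and the local boundary rigidity theorem of Stefanov, Uhlmann and Vasy \cite{SUV}. A piecewise smooth density was recovered in \cite{BHKU}. The proof in \cite{BHK} extends this scheme to \eqref{e:wave}. In addition to boundary rigidity, it uses a Fourier integral parametrix, scattering control, the full symbol of the reflection operator, local tensor tomography, and unique continuation for a fourth order system.

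We keep the layer stripping and the theorem of \cite{SUV}, and dispense with those five tools. Several ideas that replace them have earlier sources. The completeness of products of harmonic gradients is due to Calder\'on \cite{Calderon}. Mohsenvand \cite{Mohsenvand} observes that the response of a body to applied tides tests its density against such products, and instantaneous gravity signals are used for an inverse source problem in \cite{BHFV}. Moving data through a known region by unique continuation is standard in elliptic inverse problems; see \cite{Isakov}. Building an isometry between two models from their data is familiar from the boundary control method \cite{Belishev}. Quasimodes are used to recover scattering relations in \cite{OSSU}, in \cite{CHS} for an equation with memory, and, together with a boundary integral identity, in \cite{CKSU}.

\subsection*{Notation and statement of the main theorem}
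Let $c=\sqrt{\kappa/\rho}$ be the wave speed and let $g=c^{-2}dx^2$. For a unit normal $\nu$ of a hypersurface we write $u_\nu=u\cdot\nu$, and $[\,\cdot\,]$ denotes the jump in the direction of $\nu$. The transmission conditions are
\begin{equation}\label{e:trans}
[u_\nu]=0,\qquad \big[(\kappa\dv u-\rho u\cdot\nabla\Phi)\nu+\rho u_\nu\nabla\Phi\big]=0\qquad\text{on }\Gamma .
\end{equation}
Let $\cT$ be the space of compactly supported, piecewise smooth vector fields satisfying \eqref{e:trans}. Let $H=L^2(\R^n,\rho\,dx)^n$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. A subscript restricts the integration to a set. Writing $\mathscr L=\rho(\p_t^2+A)$ defines $A$ on $\cT$.

As in \cite{BHK}, the forward problem is taken to be well posed in the variational sense of \cite{HHP}, where the evolution is generated by a Hermitian coercive form. For us this means that $\rho$ is bounded and that $A$ is realized in $H$ as a self-adjoint operator, bounded below, whose domain contains $\cT$. Nothing else about the realization, or about the coefficients at infinity, will matter. The solution with Cauchy data $h=(f,0)$ is then $u_h(t)=\cos(t\sqrt A)f$.

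Fix a bounded open set $\Upsilon\supset\overline\Omega$. The \emph{outside measurement operator} is
\[
\mathbf F:h\longmapsto u_h|_{\R_+\times(\R^n\setminus\overline\Omega)},\qquad \supp h\subset\Upsilon\setminus\overline\Omega .
\]
The solution is observed for all positive times, as it is in the proof in \cite{BHK}. A tilde marks the objects that belong to a second pair of parameters $(\tilde\rho,\tilde\kappa)$ of the same kind.

\begin{theorem}[Bhattacharyya, de Hoop, Katsnelson]\label{t:main}
Suppose that $(\Omega,g)$ has a convex foliation in the sense of Definition \ref{d:foliation}. If $(\rho,\kappa,\Phi)=(\tilde\rho,\tilde\kappa,\tilde\Phi)$ outside $\overline\Omega$ and $\mathbf F=\tilde{\mathbf F}$, then $\rho=\tilde\rho$ and $\kappa=\tilde\kappa$ in $\overline\Omega$.
\end{theorem}

On $\Gamma$, the conclusion refers to the one-sided limits.

Section \ref{s:prelim} rewrites the operator, defines the foliation and states the two results that we quote. Section \ref{s:density} recovers the density. Section \ref{s:interface} shows that if $\kappa$ is known outside a leaf of the foliation, then so are the short travel times just inside it. Section \ref{s:interior} completes the proof. Two lemmas, on unique continuation and on geometric optics, are proved in the appendices.

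\section{Preliminaries and notation}\label{s:prelim}

Fix an open ball $O\Subset\Upsilon\setminus\overline\Omega$ and an open ball $B_0\supset\overline\Upsilon$. Since $\p\Omega$ is connected, so are $\R^n\setminus\overline\Omega$ and $B_0\setminus\overline\Omega$.

\subsection{The pressure and the transmission conditions}
Put $b=c^{-2}\nabla\Phi$ and $m=b+\nabla\log\rho$, and introduce the pressure perturbation
\[
Pu=-\kappa(\dv u-b\cdot u).
\]
Away from $\Gamma$ we have $\dv(\rho u)=\rho\,m\cdot u-c^{-2}Pu$. Hence
\begin{equation}\label{e:split}
Au=A_0u+Mu+\nabla S(\rho u),\qquad A_0=\rho^{-1}(\nabla+b)P,\qquad Mu=-(m\cdot u)\nabla\Phi .
\end{equation}
The operator $u\mapsto\nabla S(\rho u)$ is bounded and symmetric on $H$. The operator $A_0$ is formally symmetric, because
\begin{equation}\label{e:green}
\rho\,A_0u\cdot\bar v=\dv(\bar v\,Pu)+\kappa^{-1}Pu\,\overline{Pv}.
\end{equation}
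Taking the curl of the last equation in \eqref{e:background} gives $\nabla\rho\wedge\nabla\Phi=0$ off $\Gamma$ and $[\rho]\,\nu\wedge\nabla\Phi=0$ on $\Gamma$. Therefore the matrix $M$ is symmetric, and \eqref{e:trans} is equivalent to
\begin{equation}\label{e:trans2}
[u_\nu]=0,\qquad [Pu]=[\rho]\,(\p_\nu\Phi)\,u_\nu .
\end{equation}

\begin{Remark}
The lower bound on $A$ is part of well-posedness: without it, $\cos(t\sqrt A)$ is unbounded for every $t>0$. By \eqref{e:green} and \eqref{e:trans2},
\[
\langle A_0u,u\rangle=\int\kappa^{-1}|Pu|^2\,dx-\int_\Gamma[\rho]\,(\p_\nu\Phi)\,|u_\nu|^2,\qquad u\in\cT .
\]
So the Friedrichs extension is a realization of the required kind if, for example, $M$ is bounded and the lighter fluid lies on top at each interface.
\end{Remark}

The transmission conditions place no restriction on a field that is prescribed on one side only.

\begin{Lemma}\label{l:extend}
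Let a smooth hypersurface $\Sigma$ divide a small ball $B$ into two sides $B_\pm$, and suppose that $B\cap\Gamma$ is empty or equal to $B\cap\Sigma$. Given $v\in C_c^\infty(B)^n$, there are fields $v'\in\cT$ supported in $B$ with $v'=v$ in $B_+$ and with $\|v'\|_{B_-}$ arbitrarily small.
\end{Lemma}

\begin{proof}
Let $s$ be the signed distance to $\Sigma$. In $B_-$, add to $v$ the field $s\beta\nabla s$, where $\beta\in C_c^\infty(B)$. This leaves the trace of $v$ unchanged and changes that of $Pv$ by $-\kappa\beta$. We can therefore choose $\beta$ so that \eqref{e:trans2} holds, taking $\beta=0$ if there is no interface. Then multiply in $B_-$ by a cutoff that equals $1$ near $\Sigma$ and is supported in a thin collar.
\end{proof}

\subsection{The foliation condition}
Let $D$ be an open set with smooth boundary, by which we always mean that $D$ lies locally on one side of $\p D$. Let $s$ be the signed Euclidean distance to $\p D$, positive in $D$. The boundary is \emph{strictly convex} for $g$ if $\Hess_gs$, computed from inside $D$, is negative definite on vectors tangent to $\p D$.

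\begin{Definition}\label{d:foliation}
For $\sigma:\overline\Omega\to[0,\bar q]$ write $\Omega_q=\{\sigma>q\}$ and $\Sigma_q=\{\sigma=q\}$. We call $\sigma$ a \emph{convex foliation} of $(\Omega,g)$ if
\begin{enumerate}
\item $\Sigma_0=\p\Omega$, and $\Sigma_{\bar q}$ has measure zero;
\item for $0\le q<\bar q$, the set $\Omega_q$ is open with smooth boundary $\Sigma_q$, which is strictly convex for $g$;
\item each interface is contained in some $\Sigma_q$.
\end{enumerate}
\end{Definition}

These are the properties that we need of the extended strictly convex foliation of \cite[Section 2]{BHK}, which goes back to \cite{CHKU}. We omit the condition imposed there on the sign of the jumps of $c$. No convexity is assumed for $\tilde g$.

\begin{Lemma}\label{l:connected}
The function $\sigma$ is continuous, and $B_0\setminus\overline{\Omega_q}$ is connected for $0\le q<\bar q$.
\end{Lemma}

\begin{proof}
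For $q<\bar q$ the set $\{\sigma>q\}$ is open and $\{\sigma\ge q\}=\overline{\Omega_q}$ is closed, so $\sigma$ is continuous. Suppose that a component of $B_0\setminus\overline{\Omega_q}$ misses the connected set $B_0\setminus\overline\Omega$. It then lies in $\Omega$, with $\sigma<q$ inside and $\sigma\ge q$ on its boundary. So $\sigma$ has a local minimum $q'<q$ at an interior point. This point of $\Sigma_{q'}$ has a whole neighborhood in $\overline{\Omega_{q'}}$, contrary to (2).
\end{proof}

\subsection{Two quoted results}
The first is the classical Carleman estimate \cite[Chapter VIII]{Hormander}. Let $\mathcal E$ be a scalar second order elliptic operator with smooth real coefficients near a point $y$, and let $f$ be smooth and real with $df(y)\ne0$. Put $\varphi=e^{\beta f}$, where $\beta$ is any sufficiently large constant. Then
\begin{equation}\label{e:carleman}
\tau\int e^{2\tau\varphi}\big(|v|^2+|\nabla v|^2\big)\,dx\le C\int e^{2\tau\varphi}|\mathcal Ev|^2\,dx
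\end{equation}
for all large $\tau$ and all smooth $v$ supported in a fixed small neighborhood of $y$.

The second is local boundary rigidity for smooth conformal metrics.

\begin{theorem}[{\cite[Theorem 1.1]{SUV}}]\label{t:SUV}
Let $(X,g_0)$ be a compact Riemannian manifold with boundary, $\dim X\ge3$, and let $c,\tilde c$ be smooth and positive on $X$. Suppose that $\p X$ is strictly convex near $x_0\in\p X$ for both $c^{-2}g_0$ and $\tilde c^{-2}g_0$. If the two distance functions agree on pairs of boundary points near $x_0$, then $c=\tilde c$ in a neighborhood of $x_0$ in $X$.
\end{theorem}

\section{Density determination}\label{s:density}

This section does not use the foliation.

\begin{Proposition}\label{p:density}
If $(\rho,\kappa,\Phi)=(\tilde\rho,\tilde\kappa,\tilde\Phi)$ outside $\overline\Omega$ and $\mathbf F=\tilde{\mathbf F}$, then $\rho=\tilde\rho$ and $\Phi=\tilde\Phi$ in $\R^n$.
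\end{Proposition}

\begin{proof}
Let $f_1,f_2\in C_c^\infty(O)^n$ be real. The data determine the function $t\mapsto\langle\cos(t\sqrt A)f_1,f_2\rangle$. Since $f_1$ and $f_2$ lie in the domain of $A$, this function is $C^4$, and its fourth derivative at $0$ is $\langle Af_1,Af_2\rangle$. Thus
\[
\int\rho\,Af_1\cdot Af_2\,dx=\int\tilde\rho\,\tilde Af_1\cdot\tilde Af_2\,dx .
\]
The coefficients agree on $O$, so \eqref{e:split} shows that $Af_j=\tilde Af_j$ in all of $\R^n$. In $\Omega$ this field equals $\nabla S(\rho f_j)$. Consequently
\begin{equation}\label{e:orth}
\int_\Omega(\rho-\tilde\rho)\,\nabla S(\rho f_1)\cdot\nabla S(\rho f_2)\,dx=0 .
\end{equation}

Let $\mathcal G$ be the decaying fundamental solution of $\Delta$, and set
\[
I(y,z)=\int_\Omega(\rho-\tilde\rho)(x)\,\nabla\mathcal G(x-y)\cdot\nabla\mathcal G(x-z)\,dx,\qquad y,z\in\R^n\setminus\overline\Omega .
\]
Since $S(\rho f)=-4\pi G\,\mathcal G*\dv(\rho f)$, equation \eqref{e:orth} says that all the derivatives $\p_{y_i}\p_{z_j}I$ vanish on $O\times O$. By analyticity they vanish on $(\R^n\setminus\overline\Omega)^2$. Letting $y\to\infty$ gives $\nabla_zI=0$, and then letting $z\to\infty$ gives $I=0$.

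A harmonic function $v$ on $\R^n$ equals $\mathcal G*\Delta(\zeta v)$ near $\overline\Omega$, where $\zeta\in C_c^\infty(\R^n)$ is $1$ near $\overline\Omega$. The source $\Delta(\zeta v)$ is supported outside $\overline\Omega$. Hence $I=0$ implies
\[
\int_\Omega(\rho-\tilde\rho)\,\nabla v_+\cdot\nabla v_-\,dx=0
\]
for all harmonic $v_\pm$ on $\R^n$. Following Calder\'on \cite{Calderon}, take $v_\pm=e^{(i\xi\pm\eta)\cdot x}$ with $\eta\perp\xi$ and $|\eta|=|\xi|$. Then $\nabla v_+\cdot\nabla v_-=-2|\xi|^2e^{2i\xi\cdot x}$. So the Fourier transform of $\rho-\tilde\rho$ vanishes, and $\rho=\tilde\rho$. Finally, $\Phi-\tilde\Phi$ is now harmonic in $\R^n$ and zero outside $\overline\Omega$, so it is zero.
\end{proof}

\section{Interface determination}\label{s:interface}

From now on we assume the hypotheses of Theorem \ref{t:main}. By Proposition \ref{p:density}, the operators $A$ and $\tilde A$ act in the same space $H$ and have the same nonlocal term. Fix $0\le q<\bar q$ and write
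\[
D=\Omega_q,\qquad \Sigma=\Sigma_q,\qquad U=B_0\setminus\overline D .
\]
Throughout this section we suppose that $\kappa=\tilde\kappa$ in $U$. Our goal is the following statement, whose proof is the same whether or not $x_0$ lies on an interface.

\begin{Proposition}\label{p:times}
Near any $x_0\in\Sigma$, the hypersurface $\Sigma$ is strictly convex also for $\tilde g$, and the boundary distance functions of $(\overline D,g)$ and $(\overline D,\tilde g)$ agree.
\end{Proposition}

\subsection{Moving the data to the leaf}
After a Laplace transform in time, the pressure and the perturbed potential satisfy a second order elliptic system. This gives the next lemma, which is proved in Appendix \ref{a:ucp}.

\begin{Lemma}\label{l:ucp}
Let $\lambda^2>\sup_U|M|$. Suppose that $w\in H$ satisfies $\langle w,(A+\lambda^2)v\rangle=0$ for all $v\in\cT$ supported in $U$. If $w=0$ in $O$, then $w=0$ in $U$.
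\end{Lemma}

We write $1_U$ for multiplication by the indicator function of $U$.

\begin{Lemma}\label{l:W}
There is an operator $W$ on $H$ such that $\|W\|\le1$, $W1_U=1_UW=1_U$, and $\tilde AWu=WAu$ for all $u$ in the domain of $A$.
\end{Lemma}

\begin{proof}
For large $\lambda$ put $T_\lambda=(A+\lambda^2)^{-1}-(\tilde A+\lambda^2)^{-1}$. Since
\[
\int_0^\infty e^{-\lambda t}\cos(t\sqrt A)\,dt=\lambda(A+\lambda^2)^{-1},
\]
the data give $1_OT_\lambda1_O=0$. If $v\in\cT$ is supported in $U$, then $v\in\tilde\cT$ and $Av=\tilde Av$. Hence $\langle T_\lambda f,(A+\lambda^2)v\rangle=0$ for every $f\in H$, and Lemma \ref{l:ucp} yields $1_UT_\lambda1_O=0$. Taking adjoints and applying the lemma again, we obtain $1_UT_\lambda1_U=0$.

A finite measure is determined by its Stieltjes transform. By the spectral theorem, therefore, $1_UF(A)1_U=1_UF(\tilde A)1_U$ for every bounded Borel function $F$. It follows, on expanding the squared norms, that
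\[
W:\ \sum_jF_j(A)1_Uf_j\longmapsto\sum_jF_j(\tilde A)1_Uf_j
\]
is a well defined isometry on such finite sums. Their closure reduces $A$. Extend $W$ by continuity to this closure and by zero to its orthogonal complement. Then $W$ intertwines the resolvents of $A$ and $\tilde A$, and hence the operators themselves. By construction $W1_U=1_U$. A contraction and its adjoint have the same fixed vectors, so $W^*1_U=1_U$ as well.
\end{proof}

Fix $x_0\in\Sigma$ and a small ball $V\subset B_0$ centered at $x_0$. By Definition \ref{d:foliation}(3), we may assume that $V\cap\Gamma$ is empty or equal to $V\cap\Sigma$. Let $\nu$ point into $D$, and let $dy$ be the Euclidean surface measure on $\Sigma$. The following inequality is all that we retain from the data. It involves only the coefficients inside $D$, and its fields need not satisfy any boundary condition.

\begin{Lemma}\label{l:ineq}
There is a constant $C$ such that, for all $u,\tilde u\in C_c^\infty(V)^n$ and all $\omega\in\R$,
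\begin{multline}\label{e:ineq}
\Big|\int_\Sigma\big(Pu\;\overline{\tilde u_\nu}-u_\nu\,\overline{\tilde P\tilde u}\big)\,dy\Big|\\
\le\|(A_0-\omega^2)u\|_D\,\|\tilde u\|_D+\|u\|_D\,\|(\tilde A_0-\omega^2)\tilde u\|_D+C\|u\|_D\,\|\tilde u\|_D ,
\end{multline}
where the traces are taken from $D$.
\end{Lemma}

\begin{proof}
By Lemma \ref{l:extend} we may change the fields in $V\setminus\overline D$ so that $u\in\cT$, $\tilde u\in\tilde\cT$, $\|u\|\le2\|u\|_D$ and $\|\tilde u\|\le2\|\tilde u\|_D$. Lemma \ref{l:W} gives
\[
\langle W(A-\omega^2)u,\tilde u\rangle=\langle Wu,(\tilde A-\omega^2)\tilde u\rangle .
\]
By \eqref{e:split}, replacing $A,\tilde A$ with $A_0,\tilde A_0$ makes an error of at most $C\|u\|_D\|\tilde u\|_D$. For $f_1,f_2$ supported in $V$, Lemma \ref{l:W} also gives
\[
|\langle Wf_1,f_2\rangle-\langle f_1,f_2\rangle_U|=|\langle W1_Df_1,1_Df_2\rangle|\le\|f_1\|_D\|f_2\|_D .
\]
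Apply this to both sides. The two terms $\omega^2\langle u,\tilde u\rangle_U$ cancel, so the right side of \eqref{e:ineq} bounds
\[
|\langle A_0u,\tilde u\rangle_U-\langle u,\tilde A_0\tilde u\rangle_U| .
\]
The coefficients agree in $U$. By \eqref{e:green}, this quantity is therefore the left side of \eqref{e:ineq} with the traces taken from $U$. By \eqref{e:trans2} the integrand has no jump across $\Sigma$, because $[\rho]\,\p_\nu\Phi$ is real and is the same in both models.
\end{proof}

\subsection{Comparing two rays}\label{s:rays}
Shrink $V$, and replace the coefficients there by smooth extensions of their restrictions to $D\cap V$. This does not affect \eqref{e:ineq}. Choose a neighborhood $\Sigma'$ of $x_0$ in $\Sigma$ and a length $\ell_0>0$ so small that, for both metrics, geodesics of length $\ell_0$ starting on $\Sigma'$ stay in $V$ and do not intersect themselves, and the sectional curvatures in $V$ are at most $1/(2\ell_0^2)$ in absolute value.

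A \emph{ray} of $g$ is a unit speed geodesic $\gamma:[0,\ell]\to V$, $0<\ell<\ell_0$, that leaves $\Sigma'$ transversally at time $0$ and lies in $D$ for $0<t<\ell$. Its initial covector is $\xi=c^{-2}\dot\gamma(0)$, and $\xi_\nu>0$. A \emph{profile} for $\gamma$ is a real function $\chi\in C^\infty([0,\ell])$ with $\chi(0)=1$. We require $\chi(\ell)=0$ unless $\gamma$ meets $\Sigma$ transversally at time $\ell$. Rays and profiles for $\tilde g$ are defined in the same way.

\begin{Lemma}\label{l:rays}
Let $\gamma$ and $\tilde\gamma$ be rays of $g$ and $\tilde g$ from the same point, with $\xi-\tilde\xi$ parallel to $\nu$, and let $\chi,\tilde\chi$ be profiles for them. If $\chi(\ell)\tilde\chi(\tilde\ell)=0$ or $\gamma(\ell)\ne\tilde\gamma(\tilde\ell)$, then
\begin{equation}\label{e:rays}
\frac{\xi_\nu+\tilde\xi_\nu}{2(\xi_\nu\tilde\xi_\nu)^{1/2}}\le\|\chi'\|_{L^2}\|\tilde\chi\|_{L^2}+\|\chi\|_{L^2}\|\tilde\chi'\|_{L^2}.
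\end{equation}
\end{Lemma}

This is \eqref{e:ineq} for two narrow high frequency beams. The computation is in Appendix \ref{a:rays}. Three choices of profiles now prove the proposition.

\begin{proof}[Proof of Proposition \ref{p:times}]
\emph{Step 1: the speeds agree on $\Sigma'$.} Take the two normal rays from a point of $\Sigma'$, with a common small length $\ell$, and let $\chi=\tilde\chi=(1-t/\ell)^k$. The right side of \eqref{e:rays} is $2k/\sqrt{4k^2-1}$, which tends to $1$ as $k\to\infty$. The left side exceeds $1$ unless $\xi_\nu=\tilde\xi_\nu$. Since $\xi_\nu=1/c$ and $\tilde\xi_\nu=1/\tilde c$, we obtain $c=\tilde c$ on $\Sigma'$. In particular, Lemma \ref{l:rays} applies to rays with the same initial vector, and the left side of \eqref{e:rays} is then $1$.

\emph{Step 2: short chords of $\tilde g$ are no longer than those of $g$.} Let $s$ be the signed distance to $\Sigma$, positive in $D$. Consider $g$-unit vectors $v$, based at points of $\Sigma$ close to $x_0$, for which $\theta=ds(v)$ is small and positive. Let $\gamma$ and $\tilde\gamma$ be the geodesics of the two metrics with initial vector $v$. By strict convexity there are $\mu,t_0>0$, independent of $v$, such that $(s\circ\gamma)''\le-\mu$ on $[0,t_0]$. So $\gamma$ first returns to $\Sigma$ at a time $\ell\le2\theta/\mu$, and it does so transversally.

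Suppose that $\tilde\gamma$ stays in $D$ on $(0,\ell')$ for some $\ell'\in(\ell,\ell_0)$. The profiles $\chi=1$ on $[0,\ell]$ and $\tilde\chi=1-t/\ell'$ on $[0,\ell']$ then give $1\le\sqrt{\ell/\ell'}$, which is false. Hence $\tilde\gamma$ first returns to $\Sigma$ at a time $\tilde\ell\le\ell$.

\emph{Step 3: convexity for $\tilde g$.} By Taylor's formula, at some time in $(0,\tilde\ell)$ we have
\[
(s\circ\tilde\gamma)''=-2\theta/\tilde\ell\le-\mu .
\]
Let $v$ tend to a unit vector $v_0\in T_{x_0}\Sigma$. Then $\tilde\ell\to0$, and we obtain $\Hess_{\tilde g}s(v_0,v_0)\le-\mu$. So $\Sigma$ is strictly convex for $\tilde g$ at $x_0$, and hence near $x_0$.

\emph{Step 4: the distances agree.} We can now repeat Step 2 with the metrics exchanged. It follows that $\ell=\tilde\ell$ and that both rays return transversally. If they returned at different points, the profiles $\chi=\tilde\chi=1$ would give $1\le0$. So the two chords have the same endpoints and the same length.

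Finally, join two distinct points of $\Sigma$ close to $x_0$ by the minimizing geodesic of either metric. Along it, $s$ vanishes at both ends and so has a critical point. The geodesic is therefore almost tangent to $\Sigma$, and $s$ is strictly concave along it. Thus it is one of the chords just considered. Each distance is consequently at most the other.
\end{proof}

\section{Interior determination and proof of the main theorem}\label{s:interior}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:density} gives $\rho=\tilde\rho$. Suppose that the open set
\[
E=\{x\in\Omega\setminus\Gamma:\kappa(x)\ne\tilde\kappa(x)\}
\]
is not empty. The continuous function $\sigma$ attains its minimum $q$ over $\overline E$ at some point $x_0$. Since $\Sigma_{\bar q}$ has measure zero, $q<\bar q$. Then $E\subset\overline{\Omega_q}$, so $\kappa=\tilde\kappa$ outside $\overline{\Omega_q}$, and Proposition \ref{p:times} applies at $x_0\in\Sigma_q$.

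The restrictions of $c$ and $\tilde c$ to $\Omega_q$ are smooth up to the boundary near $x_0$. Change them away from $x_0$ to smooth positive functions on $X=\overline{\Omega_q}$. This does not alter the distances between points close to $x_0$. By Theorem \ref{t:SUV}, $c=\tilde c$ in $\Omega_q$ near $x_0$. Since $\kappa=\rho c^2$, a neighborhood of $x_0$ misses $E$. This contradicts $x_0\in\overline E$.
\end{proof}

\section{Discussion}

The proof uses less than the hypotheses of \cite{BHK}. Sources and receivers may be confined to the single ball $O$. The wave speed may jump in either direction at an interface, or not at all, because no ray has to cross one. For the density, an arbitrarily short observation time suffices and the foliation is not needed.

The hypothesis $\Phi=\tilde\Phi$ outside $\overline\Omega$ can also be dropped. The second time derivative of the data at $t=0$ gives $Af=\tilde Af$ in $O$ for all $f\in C_c^\infty(O)^n$. With $e=\nabla(\Phi-\tilde\Phi)$, the first order part of $A-\tilde A$ in $O$ has symbol $i(\xi\otimes e-e\otimes\xi)$, so $e=0$ in $O$. The proof of Proposition \ref{p:density} then gives $\rho=\tilde\rho$. Hence $e$ is harmonic in $\R^n$ and vanishes, and only $\nabla\Phi$ enters the rest of the argument.

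The method gives uniqueness only. It continues an instantaneous gravitational signal analytically, so we do not expect good stability from it. It also gives no description of how gravity affects wave amplitudes, for which we refer to \cite{BHK}.

\appendix

\section{Proof of Lemma \ref{l:ucp}: Elliptic unique continuation}\label{a:ucp}

\subsection*{Smooth coefficients}
Let $B$ be a connected open set on which $\rho,\kappa>0$, $b$ and $M$ are smooth and real, with $M+\lambda^2$ symmetric and positive definite. Suppose that $w$ and $\psi$ solve, as distributions in $B$,
\begin{equation}\label{e:system}
(A_0+M+\lambda^2)w+\nabla\psi=0,\qquad \Delta\psi=-4\pi G\dv(\rho w).
\end{equation}
We claim that if $(w,\psi)$ vanishes on a nonempty open subset of $B$, then it vanishes in $B$.

Put $Y=\rho^{-1}Pw+\psi$ and $Q=(M+\lambda^2)^{-1}$. The first equation and the definition of $P$ give
\begin{equation}\label{e:wY}
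w=-Q\big(\nabla Y+m(Y-\psi)\big),\qquad \dv w=b\cdot w-c^{-2}(Y-\psi).
\end{equation}
Thus $w$ and $\dv w$ are linear combinations of $Y$, $\psi$ and their first derivatives, with smooth coefficients. Taking the divergence of the first identity shows that the same holds for $\dv(Q\nabla Y)$. By \eqref{e:system}, it holds for $\Delta\psi$ too. Hence $Y$ and $\psi$ are smooth, and locally
\begin{equation}\label{e:diffineq}
|\dv(Q\nabla Y)|+|\Delta\psi|\le C\big(|Y|+|\nabla Y|+|\psi|+|\nabla\psi|\big).
\end{equation}

The support $Z$ of $(Y,\psi)$ is not all of $B$. Suppose that it is not empty. Choose a point of $B\setminus Z$ that is closer to $Z$ than to $\p B$, let $y\in Z$ be nearest to it, and let $z$ be the midpoint of the two. Then $\varphi=e^{-\beta|x-z|^2}$ satisfies $\varphi<\varphi(y)$ on $Z\setminus\{y\}$. Take $\beta$ so large that \eqref{e:carleman} holds for both $\dv Q\nabla$ and $\Delta$. Apply these estimates to $\zeta Y$ and $\zeta\psi$, where $\zeta$ is a cutoff with small support that equals $1$ near $y$, and add them. For large $\tau$, the terms coming from \eqref{e:diffineq} are absorbed by the left side. The remaining terms are supported in $Z\cap\supp\nabla\zeta$, where $\varphi\le\varphi(y)-\delta$ for some $\delta>0$. Therefore
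\[
\int e^{2\tau\varphi}\zeta^2\big(|Y|^2+|\psi|^2\big)\,dx\le Ce^{2\tau(\varphi(y)-\delta)} .
\]
Letting $\tau\to\infty$ shows that $Y=\psi=0$ near $y$, a contradiction. So $Z$ is empty, and $w=0$ by \eqref{e:wY}.

\subsection*{Crossing an interface}
Let $w$ be as in the lemma, and let $\psi\in H^1_{\mathrm{loc}}(\R^n)$ satisfy $\nabla\psi=\nabla S(\rho w)$. By the symmetry of the nonlocal term, the hypothesis reads
\begin{equation}\label{e:weak}
\langle w,(A_0+M+\lambda^2)v\rangle+\langle\nabla\psi,v\rangle=0,\qquad v\in\cT,\quad\supp v\subset U .
\end{equation}
In particular \eqref{e:system} holds in $U\setminus\Gamma$. It gives $\nabla\psi=0$ in $O$, and we normalize $\psi$ to vanish there. Let $U'$ be the open set of points of $U$ near which $(w,\psi)=0$ almost everywhere. It contains $O$. Since $U$ is connected by Lemma \ref{l:connected}, it suffices to show that every $x\in U\cap\overline{U'}$ lies in $U'$.

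For $x\notin\Gamma$ this follows from the claim. For $x\in\Gamma$, take a small ball $B\subset U$ about $x$, with sides $B_\pm$. One side, say $B_-$, meets $U'$, so $(w,\psi)=0$ in $B_-$ by the claim. For $v$ supported in $B$, the integrals in \eqref{e:weak} then extend over $B_+$ only. By Lemma \ref{l:extend}, \eqref{e:weak} therefore holds for every $v\in C_c^\infty(B)^n$. It remains true when $\rho,\kappa,b,M$ are replaced in $B_-$ by smooth extensions from $B_+$, which we choose with $\rho,\kappa>0$ and with $M+\lambda^2$ symmetric and positive definite. So $(w,\psi)$ solves \eqref{e:system} in all of $B$ with smooth coefficients, and the claim gives $B\subset U'$. \qed

\section{Proof of Lemma \ref{l:rays}: Geometric optics}\label{a:rays}

We describe the construction for $g$. The one for $\tilde g$ is identical and uses the same functions $\phi_0$ and $\alpha$ below. Let $y_0$ be the common initial point of the rays.

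\subsection*{The phase}
For $y\in\Sigma$ put $\phi_0(y)=\xi\cdot(y-y_0)+K|y-y_0|^2$. Since $\xi_\nu\neq0$, the problem
\[
c|\nabla\phi|=1,\qquad\phi|_\Sigma=\phi_0,\qquad\nabla\phi(y_0)=\xi
\]
has a smooth solution near $y_0$. So does the problem with $\tilde c$ and $\tilde\xi$, because $\xi$ and $\tilde\xi$ have the same tangential part. At $y_0$, the form $\Hess_g\phi$ annihilates $\dot\gamma(0)$, and its restriction to $T_{y_0}\Sigma$ is $2K\,dx^2$ plus a form independent of $K$. Fix $K$ so large that $\Hess_g\phi\ge0$ and $\Hess_{\tilde g}\tilde\phi\ge0$ at $y_0$.

For $y\in\Sigma$ near $y_0$, let $\gamma_y$ be the geodesic with initial vector $c^2\nabla\phi(y)$. We check that these geodesics do not focus. The derivative of $(y,t)\mapsto\gamma_y(t)$ at $y=y_0$ in a fixed nonzero direction is a Jacobi field $J(t)$ along $\gamma$. It satisfies $J(0)\ne0$ and $g(J'(0),J(0))=\Hess_g\phi(J(0),J(0))\ge0$. If $J(t_1)=0$ with $0<t_1\le\ell$, then integration by parts, the curvature bound and Poincar\'e's inequality give
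\[
\int_0^{t_1}|J'|_g^2\,dt\le\frac1{2\ell_0^2}\int_0^{t_1}|J|_g^2\,dt\le\frac12\int_0^{t_1}|J'|_g^2\,dt .
\]
This forces $J=0$, which is impossible. Since $\gamma$ is injective, $(y,t)$ are therefore coordinates for $y$ near $y_0$ and $-\epsilon<t<\ell+\epsilon$, with $\epsilon>0$ small. By the method of characteristics, $\phi=\phi_0(y)+t$ solves $c|\nabla\phi|=1$ in this tube, and $\p_t=c^2\nabla\phi\cdot\nabla$.

\subsection*{The amplitude}
Write $dx=j(y,t)\,dy\,dt$, so that $j(y,0)=c^2\p_\nu\phi$. Take a real $\alpha\in C_c^\infty(\Sigma)$ supported close to $y_0$ with $\int\alpha^2\,dy=1$, and set $a=\alpha(y)(\kappa/j)^{1/2}$. The vector field $\rho^{-1}(\kappa/j)\nabla\phi=j^{-1}\p_t$ is divergence free, and $\alpha$ is constant along it. Hence
\begin{equation}\label{e:transport}
2\rho^{-1}\nabla\phi\cdot\nabla a+a\dv(\rho^{-1}\nabla\phi)=0,\qquad
\rho\,|\rho^{-1}a\nabla\phi|^2\,dx=\alpha^2\,dy\,dt .
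\end{equation}

If $\chi(\ell)=0$, we may assume by approximation in $H^1(0,\ell)$ that $\chi$ vanishes near $\ell$, and we continue it by zero to the right. In either case, extend $\chi$ to an element of $C_c^\infty(-\epsilon,\ell+\epsilon)$. By transversality, for $y$ near $y_0$ and $t\in\supp\chi$, the point $\gamma_y(t)$ lies in $D$ exactly when $0<t<\ell_y$, where $\ell_y\to\ell$ as $y\to y_0$.

\subsection*{The beams}
For $\omega>0$ define
\[
p=e^{i\omega\phi}\chi(t)\,a,\qquad u=(\omega\rho)^{-1}(\nabla+b)p\in C_c^\infty(V)^n .
\]
In the scalar operator $L=P\rho^{-1}(\nabla+b)$ the two terms containing $b\cdot\nabla$ cancel. So $L$ differs from $-\kappa\dv\rho^{-1}\nabla$ by a multiplication operator, and \eqref{e:transport} gives
\[
(L-\omega^2)p=e^{i\omega\phi}\big(-2i\omega\chi'a+L(\chi a)\big).
\]
Since $Pu=\omega^{-1}Lp$ and $(A_0-\omega^2)u=(\omega\rho)^{-1}(\nabla+b)(L-\omega^2)p$, we have, uniformly in $V$ as $\omega\to\infty$,
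\begin{align*}
u&=ie^{i\omega\phi}\chi\,\rho^{-1}a\nabla\phi+O(\omega^{-1}),\\
Pu&=\omega e^{i\omega\phi}\chi a+O(1),\\
(A_0-\omega^2)u&=2\omega e^{i\omega\phi}\chi'\rho^{-1}a\nabla\phi+O(1).
\end{align*}
By the second identity in \eqref{e:transport},
\[
\|u\|_D^2\to\int\alpha^2\int_0^{\ell_y}\chi^2\,dt\,dy,\qquad
\omega^{-2}\|(A_0-\omega^2)u\|_D^2\to4\int\alpha^2\int_0^{\ell_y}(\chi')^2\,dt\,dy .
\]

The support of $u$ meets $\Sigma$ only in $\supp\alpha$ and, if $\chi(\ell)\ne0$, in a small neighborhood of $\gamma(\ell)\neq y_0$. The same holds for $\tilde u$ and $\tilde\gamma$. By the hypothesis of the lemma, when $\supp\alpha$ is small the traces of $u$ and $\tilde u$ overlap only in $\supp\alpha$. There $\phi=\tilde\phi$, $\chi=\tilde\chi=1$ and $a=\alpha(\rho/\p_\nu\phi)^{1/2}$, and similarly for $\tilde a$. Thus
\[
\omega^{-1}\int_\Sigma\big(Pu\;\overline{\tilde u_\nu}-u_\nu\,\overline{\tilde P\tilde u}\big)\,dy
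\to-i\int\alpha^2\,\frac{\p_\nu\phi+\p_\nu\tilde\phi}{(\p_\nu\phi\;\p_\nu\tilde\phi)^{1/2}}\,dy .
\]
Divide \eqref{e:ineq} by $2\omega$, let $\omega\to\infty$, and then shrink $\supp\alpha$ to $y_0$. The result is \eqref{e:rays}. \qed

\end{document}
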